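# On similarity and rational solutions to a non-evolutionary integrable 1+1 PDE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a C-integrable non-evolutionary conservation law that extends the van der Waals model. Its similarity reduction was previously solved under a constraint on the coefficients. We solve it when the constraint fails, show that its solutions are the Riccati solutions of a one-parameter family of Painlevé III equations, and count the real poles and stationary points of every real solution. We then classify the solutions that are rational in the space variable and integrate their N-pole dynamics. Finally, we prove that the flow maps every configuration of N real poles to a real configuration exactly at time zero and from a threshold time $T_N$ on. The threshold satisfies $T_N<27N/8$, and $T_N=27N/8-c\sqrt N+o(\sqrt N)$ with $c>0$ determined by a Pearcey integral.

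## I. Introduction

This paper concerns the solutions $v(x,t)$ of

$$
\partial_t v+\partial_x\left\{\frac{c_2v^2+c_4\sigma^2+\sigma\eta\,(c_1\partial_tv+c_2\partial_xv)}{c_1v+c_3\sigma}\right\}=0, \tag{1}
$$

with real constants $c_j$, $\sigma$ and $\eta$. Giglio, Landolfi and Moro [1] obtained (1) as an integrable extension of the van der Waals model and linearised it by a Cole–Hopf transformation, building on [2]. Its point symmetries are given in [3]. For $c_1=0$ it is the Bateman–Burgers equation. For $c_1\ne0$ its behaviour depends on

$$\Delta=c_1^2c_4+c_2c_3^2 .$$

Giglio, Landolfi and Martina [4] used a scaling symmetry to reduce (1) to a second-order ODE. They solved this ODE for $\Delta=0$ and listed its singularities and stationary points for rational values of an integration constant. For the generic case $\Delta\neq0$ they relied on a Painlevé test and numerical integration, and asked whether a link with a Painlevé equation exists. They also derived the many-body system for an N-pole ansatz and left its integration open.

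We treat the generic case exactly, with three results.

i) The similarity ODE is solved and linked to Painlevé III. Real poles and stationary points are counted for all real values of both integration constants (Propositions 1–3).

ii) All solutions rational in $x$ are classified, and the pole system is integrated (Propositions 4 and 5).

iii) The times at which the flow preserves reality of the poles are determined (Theorem 6). They begin at a sharp threshold, whose leading coefficient $27/8$ is that of the van der Waals critical point. This is the deepest of the three results.

Several ingredients are known. Up to a change of variables, (1) is the first negative flow of the Burgers hierarchy [5–7], and particular series solutions appear in [5]. The Bessel solutions of Painlevé III are classical [8, §32.10]. Our handling of the pole system follows ideas developed for the Bateman–Burgers equation and related many-body problems [9–11].

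The third result lies outside the classical theory of real zeros. By the Pólya–Benz theorem, $f(d/dX)$ preserves real-rootedness in every degree exactly when $f$ is in the Laguerre–Pólya class. Campbell and Jalowy [12] recently obtained large-degree limits for that class and for entire functions with zeros near the real axis. The symbol that arises here, $e^{Tz/(1+z)}$, has an essential singularity. Pearcey limits are known for other polynomial families [13], but we know of no earlier determination of the threshold in iii).

Section II gives a normal form of (1). Sections III and IV treat similarity solutions, and Sections V and VI treat rational ones. Section VII concludes. Two proofs are deferred to the appendices.

## II. Properties of Equation (1): a normal form

Assume $c_1\sigma\eta\Delta\ne0$, and set

$$
X=\frac1\eta\Big(x-\frac{c_2}{c_1}t\Big),\qquad T=\frac{\Delta\,t}{\eta c_1^3},\qquad u=\frac v\sigma+\frac{c_3}{c_1}.
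$$

The flux in (1) equals $\sigma\big[c_2u/c_1-2c_2c_3/c_1^2+\Delta c_1^{-3}(1+u_T)/u\big]$. Hence (1) becomes

$$
u_T+\Big(\frac{1+u_T}{u}\Big)_X=0. \tag{2}
$$

With $w=-(1+u_T)/u$, this reads

$$
u_T=w_X=-1-uw. \tag{3}
$$

Locally, therefore, $u=\psi_X/\psi$ and $w=\psi_T/\psi$, where

$$
\psi_{XT}+\psi=0. \tag{4}
$$

Conversely, each nonzero solution of (4) yields a solution of (2). This is the linearisation of [1] in characteristic coordinates. Equation (2) is invariant under $u(X,T)\mapsto k^{-1}u(X/k,kT)$ for $k\neq0$.

## III. Similarity reduction for $\Delta\ne0$

The scale-invariant solutions are $u=T\Phi(\xi)$ with $\xi=XT$. They satisfy the equation left unsolved in [4]:

$$
\Phi''=\frac{\Phi'^2}{\Phi}-\frac{\Phi'}{\xi}-\frac{\Phi^2}{\xi}-\Phi\Phi'+\frac{\Phi'}{\xi\Phi}. \tag{5}
$$

We work on either half-line and continue solutions meromorphically through their zeros and poles. Put $\varepsilon=\operatorname{sign}\xi$ and $s=2\sqrt{|\xi|}$.

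**Proposition 1 (General solution).**

i) A function $\Phi\not\equiv0$ solves (5) if and only if, for some constant $m$,

$$
\xi\Phi'+\xi\Phi^2+m\Phi+1=0. \tag{6}
$$

ii) The general solution is

$$
\Phi=-\frac{2Z}{W},\qquad W=sZ_s+mZ, \tag{7}
$$

where $Z\not\equiv0$ solves the Bessel or modified Bessel equation $s(sZ_s)_s=(m^2-\varepsilon s^2)Z$. Every movable singularity is a simple pole of residue 1.

iii) For $\xi>0$, the function $y(s)=-s\Phi/2$ solves the Painlevé III equation

$$
y_{ss}=\frac{y_s^2}{y}-\frac{y_s}{s}+\frac{(2-2m)y^2+2m}{s}+y^3-\frac1y .
$$

For $\xi<0$ the same holds with $s=2\sqrt\xi$ imaginary.

*Proof.* The derivative of $\xi\Phi'/\Phi+\xi\Phi+1/\Phi$ is $\xi/\Phi$ times the difference of the two sides of (5). This proves i).

For ii), we have $sZ_s=W-mZ$ and $sW_s=mW-\varepsilon s^2Z$. Since $\xi\,d/d\xi=(s/2)\,d/ds$, formula (7) gives

$$
\xi\Phi'=-\frac{Q}{W^2},\qquad Q=W^2-2mZW+\varepsilon s^2Z^2, \tag{8}
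$$

which is (6). The values of $Z$ and $W$ at one point are arbitrary, so all solutions of (6) arise in this way. The zeros of $W$ are simple, and (6) fixes the residue.

For iii), equation (6) becomes $y_s=1+y^2-(2m-1)y/s$. Therefore

$$(sy_s/y)_s=(s/y+sy)_s=(2-2m)y+2m/y+s(y^2-y^{-2}).\qquad\square$$

The Painlevé parameter is thus a first integral of (5). The same calculation applies when $\Delta=0$, with the constant term of (6) removed. It returns the family of [4], with $\alpha_1=m$. For $m=1$ it also gives the solutions $\Phi=1/[\xi(\ln|\xi|+C)]$, which that family omits.

## IV. Quantitative properties of the similarity solutions

Let $m$ be real and $\mu=|m|$. Up to a constant factor, the real functions $Z$ are

- $Z=\cos\delta\,J_\mu-\sin\delta\,Y_\mu$ with $0\le\delta<\pi$, for $\xi>0$;
- $Z=I_\mu+\beta K_\mu$ with $\beta\in\mathbb R$, or $Z=K_\mu$, for $\xi<0$.

We call $Z$ *recessive* if $\delta=0$ or $\beta=0$, respectively. Set $\lambda=(2/\pi)\sin\pi\mu$ for $\mu<1$, and $\lambda=0$ for $\mu\ge1$. Standard Bessel identities are taken from [8, Ch. 10].

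**Proposition 2 (Singularities).**

i) On $\xi>0$ there are infinitely many poles. The large ones lie at $s=j\pi+\pi\mu/2+\pi/4-\delta+O(1/j)$, with $j$ an integer.

ii) On $\xi<0$ there is at most one pole. It exists exactly when $Z=I_\mu+\beta K_\mu$ and either $m>0$ and $\beta>\lambda$, or $m\le0$ and $\beta>0$.

iii) As $\xi\to0$ along either half-line, $\Phi\to-1/m$ if $m>0$ and $Z$ is recessive, or if $m<0$ and $Z$ is not recessive. In all other cases $|\Phi|\to\infty$.

*Proof.* Part i) follows from

$$W=-\sqrt{2s/\pi}\,\big[\sin(s-\pi\mu/2-\pi/4+\delta)+O(1/s)\big].$$

For ii), the recurrence relations give $W=s(I_\nu-\beta K_\nu)$, with $\nu=\mu-1$ if $m>0$ and $\nu=\mu+1$ if $m\le0$. For $Z=K_\mu$ they give $W=-sK_\nu$, which has no zero. The ratio $I_\nu/K_\nu$ has derivative $1/(sK_\nu^2)>0$ and tends to $+\infty$. Its limit at $s=0$ is 0 if $\nu\ge0$. If $-1<\nu<0$, the limit is $\lambda$, because then $I_\nu=I_{-\nu}+\lambda K_\nu$.

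For iii), write $\Phi=-2/(m+sZ_s/Z)$. As $s\to0$, the quotient $sZ_s/Z$ tends to $\mu$ if $Z$ is recessive and to $-\mu$ otherwise. $\square$

**Proposition 3 (Stationary points).** Each half-line contains at most one stationary point of $\Phi$.

i) On $\xi>0$ it exists exactly when $0<\delta<\pi\mu$. It is a strict local maximum and precedes the first pole.

ii) On $\xi<0$ it exists exactly when $Z=I_\mu+\beta K_\mu$ with $\beta\notin[0,\lambda]$. It is a strict local minimum.

The proof is in Appendix A.

These statements account for the additional singularities seen numerically in [4]. In the original variables, a pole $\xi_j$ moves along $x=c_2t/c_1+\eta^2c_1^3\xi_j/(\Delta t)$. Note also that for $m<0$ all non-recessive solutions have the same limit at the origin. Continuity alone therefore does not select a continuation across $\xi=0$.

## V. N-pole dynamics of rational solutions

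Let $D=\partial_X$. A power series in $D$ acts on a polynomial as a finite sum.

**Proposition 4 (Classification).** Let $u\not\equiv0$ be rational in $X$, with coefficients analytic in $T$ on an interval. Then $u$ solves (2) if and only if

$$
u=k+\frac{P_X}{P},\qquad P=\exp\Big(\frac{TD}{k(k+D)}\Big)P_0(X), \tag{9}
$$

for a constant $k\ne0$ and a monic polynomial $P_0$.

*Proof.* If (9) holds, then $\psi=e^{kX-T/k}P$ solves (4).

Conversely, let $u$ be a solution. By (3), $w$ is a nonzero rational function and $u=-w_X/w-1/w$. Shrink the interval so that the poles $X_j(T)$ of $w$ are distinct, analytic and of constant order, and so that the order of $w$ at infinity is constant.

At a pole of $w$ of order $q$, the function $u-q/(X-X_j)$ is analytic. The identity $w_X=u_T$ then forces $q=1$, with residue $-\dot X_j$. A pole of $w$ at infinity would give $u=O(1/X)$ and hence $w_X=u_T=O(1/X)$, which is impossible. Thus

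$$w=c(T)+\Pi_T/\Pi,\qquad \Pi=\prod_j(X-X_j).$$

Locally it follows that $\psi=G(X)\,e^{\int c\,dT}\,\Pi(X,T)$ for some function $G$. So the functions $\psi(\cdot,T)$ span a finite-dimensional space $V$, in which any two nonzero elements have a rational quotient.

The functions $\psi_T(\cdot,T)$ span a subspace $V'\subset V$, and (4) gives $DV'=V$. Comparing dimensions, $V'=V$ and $D$ is invertible on $V$. Each eigenvalue $k$ of $D$ is therefore nonzero and contributes $e^{kX}$ to $V$. Since quotients are rational, there is only one eigenvalue, and $V\subset e^{kX}\mathbb C[X]$.

Writing $\psi=e^{kX-T/k}P$, the relation $\psi_T=-D^{-1}\psi$ becomes $P_T=k^{-1}D(k+D)^{-1}P$. This gives (9), which extends to the whole interval by analyticity. $\square$

The ansatz of [4] is the case $k=c_3/c_1$. For real solutions $k$ is real, and by scaling we take $k=1$ from now on. For that ansatz the rescaled time is $T=\Delta t/(\eta c_1^2c_3)$. We write

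$$P=UP_0,\qquad U=e^{TD/(1+D)},\qquad \deg P=N,$$

and count the poles of $u$ as zeros of $P$, with multiplicity.

For distinct points $X_1,\dots,X_N$, define the matrix $M$ by

$$M_{jl}=\frac1{X_j-X_l}\quad(j\ne l),\qquad M_{jj}=\sum_{l\ne j}\frac1{X_j-X_l}.$$

**Proposition 5 (Integration of the pole system).**

i) While distinct, the poles obey $(1+M)\dot{\mathbf X}=-(1,\dots,1)^{\mathsf T}$. Equivalently,

$$
\dot X_j=-\sum_{i=0}^{N-1}(-1)^i(i+1)!\;e_i\big(\{(X_j-X_l)^{-1}\}_{l\ne j}\big), \tag{10}
$$

where the $e_i$ are the elementary symmetric functions.

ii) If the initial poles are distinct, the poles at time $T$ are the eigenvalues of

$$\operatorname{diag}\big(X_j(0)\big)-T\,\big(1+M(0)\big)^{-2}.$$

iii) Write $P=\exp\big(\sum_{i=1}^N\kappa_iD^i\big)X^N$. The $\kappa_i$ are global polynomial coordinates on monic polynomials, and $\dot\kappa_i=(-1)^{i-1}$. Hence the $\kappa_i+\kappa_{i+1}$ are $N-1$ independent first integrals.

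iv) As $T\to\pm\infty$, we have $X_j=-T+\sqrt{2T}\,h_j+O(1)$, where the $h_j$ are the zeros of the Hermite polynomial $He_N$. For real $P_0$, all poles are real for large positive $T$, and $N\bmod2$ of them are real for large negative $T$.

*Proof.* On polynomials of degree less than $N$, use the basis $P/(X-X_j)$. The coordinates of $f$ are $f(X_j)/P'(X_j)$, and $D$ has matrix $M$. The coordinates of $P_T$ and $P'$ are $-\dot X_j$ and 1. So $(1+D)P_T=P'$ gives the first form of i). Expanding $(1+D)^{-1}$ gives (10).

For ii), let $C_Pf=Xf-f_{N-1}P$, where $f_{N-1}$ is the coefficient of $X^{N-1}$ in $f$. This operator has characteristic polynomial $P$, and in the above basis it is $\operatorname{diag}(X_j)$. Now $U$ preserves $f_{N-1}$, and

$$
UXU^{-1}=X+T(1+D)^{-2}. \tag{11}
$$

Hence $U^{-1}C_{UP_0}U=C_{P_0}-T(1+D)^{-2}$.

For iii), the coefficients of $P$ depend triangularly on the $\kappa_i$, and $D/(1+D)=\sum_{i\geq 1}(-1)^{i-1}D^i$.

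For iv), factor $U=e^{TD}e^{-TD^2/(1+D)}$. Then

$$(2T)^{-N/2}P(-T+\sqrt{2T}\,y,T)=e^{-\partial_y^2/2}y^N+O(|T|^{-1/2}).$$

The leading term is $He_N(y)$, whose zeros are real and simple. $\square$

Equation (10) is the system of [4, Sec. VII], the uniform drift being $-c_1c_4/c_3^2$ in the original variables. The matrix $M$ is Calogero's representation of differentiation. Up to normalisation, the $\kappa_i$ are the finite free cumulants of [14].

## VI. Reality of the poles

For the Bateman–Burgers equation, in the appropriate time direction, $U$ is replaced by $e^{-TD^2}$, and $N$ real poles remain real for all $T>0$. For (1) this fails as soon as $N\geq3$.

Call $T$ *admissible* if $U$ maps every real-rooted polynomial of degree $N$ to a real-rooted polynomial. Define $A_j(X,T)=UX^j$, so that

$$
e^{\vartheta(z)}=\sum_{j\ge0}A_j\frac{z^j}{j!},\qquad \vartheta=Xz+\frac{Tz}{1+z},\qquad A_j'=jA_{j-1}. \tag{12}
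$$

Introduce also the Pearcey-type integral

$$
\mathcal P(a,b)=\frac1{2\pi i}\int_{\infty e^{-2\pi i/3}}^{\infty e^{2\pi i/3}}e^{\zeta^4/4-b\zeta^2/2-a\zeta}\,d\zeta .
$$

**Theorem 6 (Reality threshold).** Let $N\ge3$, and let $T_N$ be the largest real zero of the discriminant of $A_N(\cdot,T)$.

i) A time $T$ is admissible if and only if $T=0$ or $T\ge T_N$.

ii) For every $N\geq 3$, we have $9/8=T_3\le T_N<27N/8$.

iii) There is a largest real number $b_*$ for which $\mathcal P(\cdot,b_*)$ has a multiple real zero. It satisfies $b_*\le-2/\sqrt3$, and

$$
T_N=\frac{27}{8}N+\frac98\,b_*\sqrt N+o(\sqrt N).
$$

We use Walsh's theorem [15, 16]: if $f(D)X^N$ and $P_0$ are real-rooted monic polynomials of degree $N$, then so is $f(D)P_0$. Consequently $T$ is admissible exactly when $A=A_N(\cdot,T)$ is real-rooted.

Put $n=N-2$. Applying $U$ to $XD\,X^N=NX^N$ and using (11) gives $XA'+T(1+D)^{-2}A'=NA$. Apply $1+D$ once and then again, using $(1+D)A_T=A'$:

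$$
XA''+(X+1-N)A'-NA+TA_T=0, \tag{13}
$$

$$
XA'''+(2X-n)A''+(X+T-2n-2)A'-NA=0. \tag{14}
$$

### A. Collisions and the existence of the threshold

**Lemma 7.** Let $T>0$, and let $X$ be a multiple real zero of $A$. Then $X>0$, the zero is exactly double, and $A_TA''<0$ there.

*Proof.* We have $A_N=A_{N-1}=0$. So $S(z)=\sum_{j\le n}A_jz^j/j!$ equals $e^\vartheta+O(z^{N+1})$. The polynomial

$$(1+z)^2(S_z-\vartheta_zS)=(1+z)^2(S_z-XS)-TS$$

has degree at most $N$ and is $O(z^N)$. Reading off its top coefficient gives

$$
(1+z)^2\big(Se^{-\vartheta}\big)_z=-\frac{XA_n}{n!}\,z^Ne^{-\vartheta}.
$$

If $XA_n=0$, then $e^\vartheta$ is a polynomial, which is false. Hence $X\ne0$ and $A''\neq0$.

If $X<0$, then $Se^{-\vartheta}$ is strictly monotone on $(-\infty,-1)$ and tends to zero at both ends. This is impossible, so $X>0$. Finally, (13) gives $TA_T=-XA''$. $\square$

*Proof of Theorem 6 i).* We have

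$$A_N(X-T,T)=X^N-N(N-1)TX^{N-2}+\cdots.$$

The squares of the zeros of this polynomial sum to $2N(N-1)T$. So no $T<0$ is admissible.

Near a double real zero $(X_0,T_0)$ with $T_0>0$, the two zeros are

$$X_0\pm\sqrt{-2A_T(T-T_0)/A''}+O(T-T_0).$$

By Lemma 7 they are real just after $T_0$ and non-real just before it. The number of real zeros is therefore nondecreasing and right-continuous on $T>0$. It jumps exactly when a multiple real zero occurs.

This number equals $N$ for large $T$, by Proposition 5 iv). On the other hand, $A_3(X-T,T)=X^3-6TX+6T$ has discriminant $108T^2(8T-9)$. By Rolle's theorem, $A_N$ is not real-rooted for $0<T<9/8$.

There is thus a last jump, at a time at least $9/8$, and $A$ is real-rooted from that time on. It has a double zero at that time and only simple zeros afterwards. That time is therefore $T_N$. $\square$

### B. The bound $27N/8$

**Lemma 8.** Let $X=n/8+X_1$ and $T=27n/8+T_1$, where $X_1+T_1\ge0$ and $9X_1+T_1\ge0$. Then $A'(X,T)>0$.

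*Proof.* Put $d_j=2^jA_j/j!$, with $d_0=1$ and $d_j=0$ for $j<0$. Differentiating (12) in $z$ gives, for $j\ge1$,

$$
jd_j=nL_j+4(n-j+1)d_{j-1}+4(n-j+2)d_{j-2}+R_j,
$$

where

$$L_j=3d_{j-1}-3d_{j-2}+d_{j-3},\qquad R_j=2(X_1+T_1)d_{j-1}+8X_1(d_{j-2}+d_{j-3}).$$

Let $\nabla$ be the backward difference. Suppose that $1\le j\le n+1$ and that $d_i$, $\nabla d_i$ and $\nabla^2d_i$ are nonnegative for all $i<j$. This holds for $j=1$. Then

$$L_j=d_{j-1}+\nabla d_{j-1}+\nabla^2d_{j-1}\ge1.$$

Also $R_j\ge0$. This is immediate if $X_1\ge0$, and otherwise $R_j\ge2(9X_1+T_1)d_{j-1}$. Thus $jd_j\ge nL_j>0$.

For $j\le n$ it follows that $\nabla^3d_j=d_j-L_j\ge0$, which advances the induction. At $j=n+1$ we obtain $A_{N-1}>0$. $\square$

Now let $T=T_N$. Let $X>0$ be a double zero of $A$, and let $X+y_1,\dots,X+y_n$ be the other zeros. They are real, so $p=\sum y_j^{-2}>0$. Following Laguerre's classical idea, we compute $p$ from the differential equation.

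By (14), the function $E=e^{-2X}A$ satisfies $XE'''+g_2E''+g_1E'+g_0E=0$, where

$$
g_2=8X-n,\qquad g_1=21X+T-6n-2,\qquad g_0=18X+2T-9n-6.
$$

Put $r_j=E^{(j)}/E''$ at the double zero. The equation and its first two derivatives give

$$
\begin{aligned}
Xr_3&=-g_2,\\
Xr_4&=-(g_2+1)r_3-g_1-8,\\
Xr_5&=-(g_2+2)r_4-(g_1+16)r_3-g_0-42.
\end{aligned} \tag{15}
$$

Factoring $A$ gives

$$
E(X+y)=\tfrac12E''(X)\,y^2e^{r_3y/3}\prod_j(1-y/y_j)e^{y/y_j}. \tag{16}
$$

Hence $p=r_3^2/9-r_4/6$, and (15) yields

$$
18Xp=3T-2n-6-X-\frac{n(n-3)}{X}. \tag{17}
$$

*Proof of Theorem 6 ii).* The lower bound was proved above. Suppose that $T=T_N\ge27N/8$, so that $T_1>0$. Since $A'(X,T)=0$, Lemma 8 forces $9X_1+T_1<0$. That is, $T<9n/2-9X$.

It follows that $0<X<(n-6)/8$, and in particular $n>6$. By (17),

$$
18Xp<\frac{23}2n-6-28X-\frac{n(n-3)}X .
$$

The right side increases on $0<X\le(n-6)/8$, because $28X^2<n(n-3)$ there. At the right endpoint it equals $-9-144/(n-6)$. This contradicts $p>0$. $\square$

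Part iii) is proved in Appendix B.

## VII. Discussion and conclusions

For $\Delta\ne0$, the similarity reduction of (1) is now solved, together with its real singularity structure. So is the N-pole problem posed in [4]. Proposition 5 iv) shows, in particular, that every non-constant real rational solution has real poles at some times.

The constant in Theorem 6 has a thermodynamic meaning. With $u=1+z$, the saddle points of the Cauchy integral for $A_N$ satisfy

$$
X=\frac N{u-1}-\frac T{u^2}.
$$

This is the van der Waals equation of state, with critical point $(X,T,u)=(N/8,\,27N/8,\,3)$. To leading order, the flow starts to preserve real poles at the critical time. For the ansatz of [4], the exact threshold is $t=\eta c_1^2c_3T_N/\Delta$.

We have characterised and bounded $b_*$, but we have not evaluated it or quantified the remainder in Theorem 6 iii). Both questions remain open.

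## Appendix A: Proof of Proposition 3

The function $Q$ in (8) satisfies

$$
Q=s^2Z_s^2+(\varepsilon s^2-\mu^2)Z^2,\qquad Q_s=2\varepsilon sZ^2 .
$$

The second relation is Lommel's identity. For $\xi>0$, the quotient $Q/s^2$ is the Turánian of $Z$, whose sign is studied in [17].

Thus $\varepsilon Q$ is strictly increasing in $s$. At a pole, $\varepsilon Q=s^2Z^2>0$. So the stationary points are exactly the zeros of $Q$. There is at most one, and in the variable $s$ it precedes every pole. At such a point $\Phi\ne0$ by (6), and $\Phi''=-\Phi^2/\xi$ by (5). This determines its type.

If $Z=K_\mu$, then $Q\to0$ as $s\to\infty$, so $Q$ has no zero. In every other case $\varepsilon Q\to+\infty$, and a zero exists exactly when $\varepsilon Q(0^+)<0$. There are four cases.

1. If $Z$ is recessive, then $Q(0^+)=0$.
2. If $Z$ is not recessive and $\mu\ge1$, then $\int_0sZ^2\,ds$ diverges, so $\varepsilon Q(0^+)=-\infty$.
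3. If $Z$ is not recessive and $\mu=0$, then $Q(0^+)=\lim(sZ_s)^2>0$.
4. If $0<\mu<1$, write $Z=\gamma_+s^\mu(1+O(s^2))+\gamma_-s^{-\mu}(1+O(s^2))$. Then $Q(0^+)=-4\mu^2\gamma_+\gamma_-$.

In the last case, use

$$Y_\mu=\frac{J_\mu\cos\pi\mu-J_{-\mu}}{\sin\pi\mu},\qquad K_\mu=\frac{I_{-\mu}-I_\mu}{\lambda}.$$

They show that $\gamma_+\gamma_-$ has the sign of $\sin\delta\,\sin(\pi\mu-\delta)$ for $\xi>0$, and the sign of $\beta(\lambda-\beta)$ for $\xi<0$. Together, the four cases give the stated criteria. $\square$

## Appendix B: Proof of Theorem 6 iii)

The function $\mathcal P$ is entire and satisfies

$$
\mathcal P_{aaa}=b\,\mathcal P_a-a\,\mathcal P,\qquad \mathcal P_b=-\tfrac12\mathcal P_{aa}. \tag{18}
$$

Rotating the rays to the angles $\pm3\pi/4$ shows that $\mathcal P(0,0)>0$. By the second equation, $\mathcal P(\cdot,b)$ is therefore never identically zero. By the first, its zeros are at most double.

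**Step 1. The scaling limit.** Put $\ell=(144/N)^{1/4}$ and

$$
T=\frac{27}8N+\frac98b\sqrt N,\qquad X=\frac N2-\frac T9-\frac a\ell. \tag{19}
$$

Let

$$\phi(z)=\frac z8+\frac{27z}{8(1+z)}-\ln z,\qquad\text{so that}\qquad \phi'(z)=\frac{(z-2)^3}{8z(1+z)^2}.$$

With $z=2+\ell\zeta$, Cauchy's formula applied to (12) gives

$$
\begin{aligned}
F_N(a,b)&:=\frac{2}{\ell\,N!}\,e^{-N\phi(2)-b\sqrt N/2+2a/\ell}A_N(X,T)\\
&=\frac1{2\pi i}\oint \exp\Big[N\big(\phi(z)-\phi(2)\big)-\frac{3b\zeta^2}{2(1+z)}-a\zeta\Big]\frac{2\,d\zeta}z .
\end{aligned}
$$

We integrate over the curve $1+z=re^{\pm i\theta}$ defined by

$$
1-\cos\theta=\frac{(3-r)^2(r^2+4r-3)}{2r(27-r^2)},\qquad \sqrt7-2\le r\le3 .
$$

The right side lies in $[0,1]$ and vanishes only at the endpoints. So the curve encloses $0$ but not $-1$. It leaves $z=2$ in the directions $e^{\pm2\pi i/3}$. Along it $|z|^2=8r^2/(27-r^2)$, and substitution gives

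$$
\frac{d}{dr}\operatorname{Re}\phi=\frac{(9-r^2)^3}{8r^3(27-r^2)} .
$$

Hence $\operatorname{Re}\phi-\phi(2)\le-c|z-2|^4$ on the curve, for some $c>0$. Also $N(\phi(z)-\phi(2))\to\zeta^4/4$ for fixed $\zeta$. Dominated convergence shows that $F_N\to\mathcal P$ locally uniformly on $\mathbb C^2$, and hence with all derivatives.

Let $(a_N,b_N)$ correspond, through (19), to a double zero of $A_N$ at time $T_N$. By part ii), $b_N<0$.

**Step 2. The sequence $b_N$ is bounded below.** Suppose not. For each fixed $B>0$, part i) shows that $F_N(\cdot,-B)$ is a real exponential times a real-rooted polynomial, for infinitely many $N$. By Hurwitz's theorem,

$$h(\alpha)=-B^{-1/2}\,(\mathcal P_a/\mathcal P)(B^{3/2}\alpha,-B)$$

is analytic for $\operatorname{Im}\alpha>0$. It is a locally uniform limit of functions $C+B^{-2}\sum_j(\alpha_j-\alpha)^{-1}$ with $C$ and $\alpha_j$ real. Therefore

$$
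\operatorname{Im}h\ge0,\qquad |h'|\le\frac{|h|}{\operatorname{Im}\alpha},\qquad |h''|\le\frac{2|h|}{(\operatorname{Im}\alpha)^2}.
$$

The first equation in (18) becomes

$$
h^3+h-\alpha=3B^{-2}hh'-B^{-4}h''.
$$

So $h$ is locally bounded as $B\to\infty$. By Montel's theorem, a subsequence converges to an analytic solution of $h^3+h=\alpha$ on the upper half-plane, with $\operatorname{Im}h\ge0$.

At $\alpha=2i/3^{3/2}$, this cubic has the double root $i/\sqrt3$ and the simple root $-2i/\sqrt3$. The sign condition selects the double root. This contradicts $(3h^2+1)h'=1$.

**Step 3. The sequence $a_N$ is bounded.** By Step 2, $T_1=T_N-27n/8=O(\sqrt N)$. Lemma 8 shows that the double zero satisfies $X<n/8+|T_1|$. From (17) and part ii),

$$X+\frac{n(n-3)}X\le\frac{65}8n+O(1),$$

so $X\ge n/8-O(1)$. Hence $X=n/8+O(\sqrt N)$, and $g_1$ and $g_2$ are $O(\sqrt N)$. By (15), the quantities $r_3$, $r_4$ and $p$ are $O(N^{-1/2})$.

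Now use $|(1-\omega)e^\omega|\le e^{|\omega|^2/2}$ in (16). It shows that $E(X+y)/(y^2E''(X))$ is bounded on $|y|=N^{1/4}$, uniformly in $N$. Cauchy's estimate gives $r_5=O(N^{-3/4})$.

The last equation in (15) then gives $g_0=O(N^{1/4})$. Since $g_0=12-18a_N/\ell$, the sequence $a_N$ is bounded.

**Step 4. Identification of the limit.** Let $\mathcal C$ be the set of real $(a,b)$ at which $\mathcal P=\mathcal P_a=0$. By Steps 1–3, the sequence $(a_N,b_N)$ is bounded and all its limit points lie in $\mathcal C$.

At any point $(a,b)\in\mathcal C$, the map $(\mathcal P,\mathcal P_a)$ has Jacobian $\tfrac12\mathcal P_{aa}^2>0$, by (18). For large $N$, the real map $(F_N,\partial_aF_N)$ therefore has a zero that converges to $(a,b)$. This zero is a multiple real zero of $A_N$, so it occurs at a time at most $T_N$. Hence $\liminf b_N\ge b$.

It follows that $b_N$ converges to $b_*=\max\{b:(a,b)\in\mathcal C\}$, and that this maximum is attained.

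Finally, let $(a,b_*)$ be a limit point of $(a_N,b_N)$. By (18),

$$
\ln\frac{2\,\mathcal P(a+y,b_*)}{y^2\,\mathcal P_{aa}(a,b_*)}=\frac{b_*}{12}y^2-\frac a{60}y^3-\frac{b_*^2+12}{1440}y^4+\cdots .
$$

For $F_N$, the corresponding coefficients of $y^2$ and $y^4$ are $-\frac12\sum\tilde y_j^{-2}$ and $-\frac14\sum\tilde y_j^{-4}$, where the $\tilde y_j=-\ell y_j$ are real. Passing to the limit in $\sum\tilde y_j^{-4}\le\big(\sum\tilde y_j^{-2}\big)^2$ gives

$$\frac{b_*^2+12}{360}\le\frac{b_*^2}{36}.$$

Since $b_*\le0$, we conclude that $b_*\le-2/\sqrt3$. $\square$
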